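\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{Homothetic log-concave density estimation\\ with unknown centre and scatter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a log-concave density on $\R^p$ whose super-level sets are dilations of one convex body. Xu and Samworth obtained the squared Hellinger rate $n^{-4/5}$ when the body and the centre are known. We show that the rate $n^{-4/5}+p^2/n$ is attainable when the centre is unknown and the body is known only up to a positive definite transformation. The bound has a universal constant and no logarithmic factor, and it requires nothing of the body or the generator. It is the exact minimax rate for elliptical log-concave densities, and there we attain it by solving polynomially many convex programmes. If rotations of the body are also unknown, the bound fails, and the worst-case minimax rate is exactly $n^{-4/5}+p^2\log(ep)/n$. The main tool is a local entropy bound for the positive definite affine images of an arbitrary log-concave density.
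\end{abstract}

\section{Introduction}

Log-concavity frees density estimation from smoothing parameters, but not from the effect of dimension. For $p\ge2$, the minimax squared Hellinger risk over log-concave densities on $\R^p$ is $n^{-2/(p+1)}$ up to logarithmic factors \cite{KS,KDR}. Xu and Samworth \cite{XS} therefore considered the \emph{homothetic} log-concave densities $e^{\phi(\|\cdot-\mu\|_K)}$, where $\phi$ is concave and decreasing and $\|\cdot\|_K$ is the Minkowski functional of a convex body $K$. Their main theorem \cite[Theorem~7]{XS} bounds the risk of the maximum likelihood estimator by $Cn^{-4/5}$ in every dimension, provided that $K$ and $\mu$ are known.

Even for elliptical densities, this proviso amounts to knowing the mean and, up to a scalar, the covariance matrix. Without it, the available guarantees are much weaker. Suppose that $\mu$ is unknown, and that the body is an unknown positive definite transformation of a known balanced, isotropic one, whose ratio of outer to inner radius is $r_0\le p^{1/2}$. The best bound we know of is
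\begin{equation}\label{eq:old}
r_0\,p^{3/2}n^{-1/2}\log^3(en),
\end{equation}
which improves to $n^{-4/5}+r_0^2p^3n^{-1}\log^6(en)$ for smooth $\phi$ \cite[Corollary~12]{XS}. These bounds concern a plug-in estimator based on sample moments. When the density has a steep edge, as the uniform density on an ellipsoid does, that edge has to be located more precisely than moments allow.

In this paper we determine the cost of removing the proviso. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:pd}, replaces \eqref{eq:old} with
\[
n^{-4/5}+p^2/n
\]
for every convex body and every generator. It takes the form of an oracle inequality, so it also covers misspecification, and neither term can be improved for elliptical densities. A direct discretisation of the unknown parameters would lose a logarithmic factor. We avoid this through the geometric results of Section~\ref{sec:basic}, which hold for all log-concave densities and may be useful elsewhere. Section~\ref{sec:aff} shows that positive definiteness matters: for general linear transformations, an extra factor $\log(ep)$ is necessary and sufficient.

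Section~\ref{sec:alg} treats computation. Joint maximisation of the likelihood is not a convex problem. We show that a fixed list of $n^{O(1)}$ convex losses always contains one that is suitable for estimating the centre and scatter. The resulting estimator attains the minimax rate for elliptical densities. For other balanced bodies, our bound for it has $p^2\log(ep)/n$ in place of $p^2/n$.

Passing from local entropy to risk bounds is the method of Le Cam \cite{LC} and Birg\'e \cite{Bi}, and we implement it with the rho-estimators of Baraud and Birg\'e \cite{BB}. Adaptation to an unknown and possibly irregular density has been studied for univariate location in \cite{KXZ,CV,WG}. In particular, Wang and Gao \cite{WG} remove all logarithmic factors by using dyadic quantiles, and our list of losses uses a related partition. Data-driven convex losses for regular problems are developed in \cite{FKXS}. Compton and Li \cite{CL} give fast Hellinger-robust estimators of univariate log-concave densities, with bounds that include logarithmic factors.

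\medskip\noindent\textbf{Notation}: Throughout, $c,C>0$ are universal constants that may change from line to line; $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm and $\vol$ for Lebesgue measure. For densities $f,g$, let $\aff(f,g):=\int\sqrt{fg}$ and $\dH^2(f,g):=2-2\aff(f,g)$. The minimax risk over a class $\F$, based on $n$ independent observations, is $\mathcal R_n(\F):=\inf_{\tilde f_n}\sup_{f_0\in\F}\E\,\dH^2(\tilde f_n,f_0)$. Results of \cite{XS} are numbered as in its 2019 arXiv version.

\section{Affine images of log-concave densities}\label{sec:basic}

\subsection{Homothetic classes}

We identify $\theta=(A,b)$ with the map $\theta x:=Ax+b$. For invertible $A$, put $f_\theta(x):=|\det A|f(\theta x)$. Let $\Theta$ be the set of $\theta$ for which $A$ is symmetric and positive definite. It is a convex set of dimension $D:=p(p+3)/2$.

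Let $\mathcal K$ be the set of convex bodies in $\R^p$ with $0$ in their interior; $K$ is \emph{balanced} if $K=-K$. For $K\in\mathcal K$, let $\F^K$ consist of the densities $e^{\phi(\|\cdot\|_K)}$ with $\phi:[0,\infty)\to[-\infty,\infty)$ concave, decreasing and upper semi-continuous. Under such a density, $\|X\|_K$ has the log-concave \emph{radial density} $h(r)=p\vol(K)r^{p-1}e^{\phi(r)}$, and $h(r)\le p/r$ because $\phi$ decreases. Hellinger distances within $\F^K$ equal those between the radial densities. We study
\[
\F^K_{\rm pd}:=\{f_\theta:f\in\F^K,\ \theta\in\Theta\},\qquad
\F^K_{\rm lin}:=\{f_{(A,b)}:f\in\F^K,\ \det A\ne0,\ b\in\R^p\}.
\]
When $K$ is a Euclidean ball, both equal the class $\F_{\rm ell}$ of elliptical log-concave densities.

\subsection{Local entropy}

The first proposition bounds the infinitesimal effect of a perturbation by its effect at a fixed size. No regularity of the density enters the bound.

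\begin{proposition}\label{prop:flux}
Let $L_1,\dots,L_J$ be distinct affine functions on $\R^p$, and suppose that $f:=e^{-V}$ is a density, where $V:=\max_jL_j$. Let $s_1,\dots,s_J$ be any affine functions. Put $s:=s_j$ on $\{V=L_j\}$ and $W:=\max_j(L_j+|s_j|)$. Then
\[
\int(|s|-2)_+f\lesssim\Bigl(\int e^{-W}\Bigr)^{-2}\int(f-e^{1-W})_+ .
\]
\end{proposition}

This lets us shrink Hellinger balls at a controlled rate. For $\theta=(A,b)\in\Theta$, define the Cayley field $\xi_\theta(x):=(A+I)^{-1}\{(A-I)x+b\}$, and let $\exp(t\xi_\theta)\in\Theta$ be its flow at time $t$.

\begin{proposition}\label{prop:contract}
For every log-concave density $f$ on $\R^p$, every $\theta\in\Theta$ and $t\in(0,1]$,
\[
\aff(f_\theta,f)^4\,\dH^2(f_{\exp(t\xi_\theta)},f)\lesssim t\,\dH^2(f_\theta,f).
\]
\end{proposition}

\begin{proposition}\label{prop:entropy}
Let $f$ be a log-concave density on $\R^p$, let $\theta_0\in\Theta$, let $0<\epsilon\le r<\sqrt2$ and put $\alpha:=1-r^2/2$. Every $\epsilon$-separated subset of $\{f_\theta:\theta\in\Theta,\ \dH(f_\theta,f_{\theta_0})\le r\}$ has at most $\{Cr/(\epsilon\alpha)\}^{Cp^2}$ elements.
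\end{proposition}

\section{Risk bounds for positive definite transformations}\label{sec:pd}

\begin{proposition}\label{prop:oracle}
Let $\mathcal G$ be a finite set of log-concave densities on $\R^p$. There is an estimator $\hat f_n$ with values in $\{g_\theta:g\in\mathcal G,\theta\in\Theta\}$ such that, for observations from any density $f_0$,
\[
\E\,\dH^2(\hat f_n,f_0)\lesssim\inf_{g\in\mathcal G,\,\theta\in\Theta}\dH^2(g_\theta,f_0)+\frac{p^2+\log|\mathcal G|}{n}.
\]
\end{proposition}

Taking $\mathcal G$ to be a net of generators gives our main result.

\begin{theorem}\label{thm:main}
For all $n,p\in\mathbb N$ and $K\in\mathcal K$, there is an estimator $\hat f_n\in\F^K_{\rm pd}$ such that, for observations from any density $f_0$,
\[
\E\,\dH^2(\hat f_n,f_0)\lesssim\inf_{f\in\F^K_{\rm pd}}\dH^2(f,f_0)+n^{-4/5}+\frac{p^2}{n}.
\]
Moreover, $\mathcal R_n(\F^K_{\rm pd})\gtrsim n^{-4/5}$ for every $K$, and
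\[
\sup_{K\in\mathcal K}\mathcal R_n(\F^K_{\rm pd})\asymp\mathcal R_n(\F_{\rm ell})\asymp1\wedge\Bigl(n^{-4/5}+\frac{p^2}{n}\Bigr).
\]
\end{theorem}

\begin{remark}
For elliptical densities, the rate of \cite[Theorem~7]{XS} thus survives without knowledge of the centre and scatter exactly when $p=O(n^{1/10})$. Uniform consistency is possible exactly when $p^2/n\to0$, whereas \eqref{eq:old} requires $p^3/n\to0$. Our loss is squared Hellinger distance, as in \eqref{eq:old}; for known $K$ and $\mu$, \cite{XS} use a stronger empirical divergence. We do not claim that the term $p^2/n$ is necessary for each individual $K$.
\end{remark}

\section{Risk bounds for general linear transformations}\label{sec:aff}

A general matrix has only about twice as many parameters as a symmetric one, so one might expect the same rate over $\F^K_{\rm lin}$. This is false.

\begin{theorem}\label{thm:lin}
For all $n,p\in\mathbb N$,
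\[
\sup_{K\in\mathcal K}\mathcal R_n(\F^K_{\rm lin})\asymp1\wedge\Bigl(n^{-4/5}+\frac{p^2\log(ep)}{n}\Bigr).
\]
The same holds if the supremum is restricted to balanced bodies.
\end{theorem}

The lower bound uses a slightly rippled ball. It has $p^{cp^2}$ rotations whose densities are close to one another and yet well separated at that scale.

\section{Algorithm}\label{sec:alg}

Let $K$ be balanced, scaled so that $\vol(K)=1$. We use four blocks of $n$ observations, with $n>p$. Put $N:=\lceil C_0\log n\rceil$, where $C_0$ is a large universal constant.

Let $\mathcal L$ be the set of convex, piecewise affine functions $\rho$ that vanish on $[0,e^{y_0}]$, have slopes in $\{0\}\cup\{2^j:j\in\mathbb Z,|j|\le N\}$, and have knots among $e^{y_0},\dots,e^{y_m}$ for some sequence satisfying
\[
y_0=-N,\qquad y_{k+1}=y_k+w_k,\qquad w_0=\tfrac14,\qquad w_{k+1}\in\{w_k,w_k/2\},\qquad m\le5N.
\]
The knots are described by a binary string, and the slopes form a monotone sequence. Hence $|\mathcal L|\le e^{CN}\le n^C$.

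\begin{enumerate}
\item Rescale all the data by a scalar so that the sample covariance matrix of block~1 has determinant one. This rescaling is undone at the end.
\item For each $\rho\in\mathcal L$, minimise $\sum_i\rho(\|AX_i+b\|_K)$ over $(A,b)\in\Theta$ with $\log\det A\ge0$, using block~2. Divide the solution by $(\det A)^{1/p}$, which does not increase the objective, and call the result $\hat\theta_\rho$.
\item For each $\rho$, and each interval $J=[u,v]$ with endpoints in $\{e^{k/n^2}:k\in\mathbb Z,|k|\le n^3\}$, keep the radii $\|\hat\theta_\rho X_i\|_K$ from block~3 that lie in $J$. Maximise their log-likelihood over densities on $J$ proportional to $r^{p-1}e^{\phi(r)}$, with $\phi$ real-valued, continuous, concave and decreasing. Form the candidate density proportional to
\[
\exp\{\hat\phi(\|\hat\theta_\rho x\|_K\vee u)\}\,\one\{\|\hat\theta_\rho x\|_K\le v\}.
\]
\item Use block~4 and the rule of Lemma~\ref{lem:select} to choose one candidate, $\check f_n$.
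\end{enumerate}

In Step~3 we may take $\phi$ to be affine between consecutive radii and endpoints. Steps~2 and~3 therefore consist of $n^{O(1)}$ convex programmes, each in $O(p^2+n)$ variables. It suffices to solve each to additive accuracy~$1$. Step~4 needs only $n^{O(1)}$ density evaluations.

\begin{theorem}\label{thm:alg}
Let $f_0\in\F^K_{\rm pd}$. If $K$ is a Euclidean ball, then $\E\,\dH^2(\check f_n,f_0)\lesssim n^{-4/5}+p^2/n$. For every balanced $K$, we have $\E\,\dH^2(\check f_n,f_0)\lesssim n^{-4/5}+p^2\log(ep)/n$.
\end{theorem}

\begin{remark}
The polynomial has large degree, and we make no claim of practicality. We do not know whether the logarithm in the second bound can be removed by an efficient procedure; Theorem~\ref{thm:main} shows that it is not statistically necessary.
\end{remark}

\appendix

\section{Standard facts}

We use Pr\'ekopa's theorem \cite{Pr} that marginals of log-concave functions are log-concave, together with the following results.

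\begin{enumerate}
\item[(F1)] If $h$ is a log-concave density on $\R$ with distribution function $H$, then the hazard rate $h/(1-H)$ is increasing and $h\circ H^{-1}$ is concave on $(0,1)$ \cite{Bo}.
\item[(F2)] An isotropic log-concave density $f$ on $\R^p$ satisfies $f(w)\ge e^{-Cp}\|f\|_\infty$ for $|w|\le1/9$. If $p=1$, then $f(0)\ge c$ \cite[Theorem~5.14]{LV}.
\item[(F3)] There is a universal $c_0>0$ with the following property. If two log-concave densities on $\R$ are within Hellinger distance $c_0$, then their standard deviations agree up to a factor $C$, and their means differ by at most $C$ standard deviations \cite[Lemma~S12]{XS}.
\item[(F4)] The log-concave densities on $\R$ with mean in $[-1,1]$ and variance in $[1-c,1+c]$ have Hellinger $\epsilon$-bracketing entropy at most $C\epsilon^{-1/2}$ \cite[Theorem~4]{KS}. By (F3) and affine invariance, so do those within distance $c_0$ of a given log-concave $h_0$. Hence \cite[Theorem~1]{WS} applies: if $Cn^{-2/5}\le\delta\le c_0$ and $Z_1,\dots,Z_n\sim h_0$ are independent, then with probability at least $1-4e^{-cn\delta^2}$, every log-concave $h$ with $\dH(h,h_0)=\delta$ has $\sum_i\log(h/h_0)(Z_i)\le-cn\delta^2$.
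\item[(F5)] For balanced convex bodies $K_1,K_2$ and $b\in\R^p$, the function $t\mapsto\vol\{K_1\cap(K_2+tb)\}$ decreases on $[0,\infty)$ \cite{An}.
\item[(F6)] If the uniform distribution on $K$ is isotropic, then $K$ lies between the centred balls of radii $\sqrt{(p+2)/p}$ and $\sqrt{p(p+2)}$ \cite[Theorem~4.1]{KLS}.
\end{enumerate}

When $f$ is fixed, we write $d(\theta):=\dH(f_\theta,f)$. Affine invariance gives
\begin{equation}\label{eq:group}
d(\theta\circ\theta')\le d(\theta)+d(\theta'),\qquad d(\theta^{-1})=d(\theta).
\end{equation}
Since $\dH^2\le2$, we assume in all upper bounds on risks that $n/p^2$ exceeds a large constant.

\section{Proofs from Section~\ref{sec:basic}}

\begin{proof}[Proof of Proposition~\ref{prop:flux}]
Let $\mu$ be the log-concave probability measure with density $e^{-z}$ on the epigraph $E:=\{(x,z):z\ge V(x)\}$. On $E$, define the \emph{depths} $\gamma_j:=z-L_j(x)\ge0$, and put
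\[
\mathcal D:=\{z<W(x)-1\},\quad\beta:=\mu\{z\ge W(x)+1\}=e^{-1}\!\int e^{-W},\quad
\varphi_j:=\int_{\{V=L_j\}}(|s_j|-2)_+f .
\]
We must show that $\varphi:=\sum_j\varphi_j\lesssim\beta^{-2}\mu(\mathcal D)$. Assume that $\varphi>0$, so that $\mu(\mathcal D)>0$. From now on, indices range over those $j$ with $\varphi_j>0$.

\emph{Step 1: a convex partition.} We use the semi-discrete transport argument of \cite{AHA}, with cost $\log\gamma_j$. Let $\pi_j:=\mu(\mathcal D)\varphi_j/\varphi$ and
\[
\Psi(a):=\int_{\mathcal D}\min_j(\log\gamma_j-a_j)\,d\mu+\sum_j\pi_ja_j .
\]
Each $\log\gamma_j$ is integrable. The function $\Psi$ is unchanged when a constant is added to all the $a_j$, and $\Psi(a)+\sum_j\pi_j(\max_ka_k-a_j)$ is bounded above. Thus $\Psi$ has a maximiser $a$. No two depths are proportional, so ties are null and $\Psi$ is differentiable. Therefore the convex cells
\[
P_j:=\{(x,z)\in E:e^{-a_j}\gamma_j\le e^{-a_k}\gamma_k\text{ for all }k\}
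\]
partition $E$ up to null sets and satisfy $\mu(P_j\cap\mathcal D)=\pi_j$. Crucially, $P_j$ contains the whole facet $E\cap\{\gamma_j=0\}$.

Fix a cell in which $\{z\ge W+1\}$ has conditional probability at least $\beta$. It suffices to prove that
\begin{equation}\label{eq:cell}
\varphi_j\lesssim\beta^{-2}\mu(P_j\cap\mathcal D)
\end{equation}
for this one cell, since $\mu(P_j\cap\mathcal D)=\mu(\mathcal D)\varphi_j/\varphi$.

\emph{Step 2: one cell.} Write $\PP:=\mu(\cdot\mid P_j)$, $\gamma:=\gamma_j$ and $S:=s_j(x)$. The event $\mathcal A:=\{\gamma\ge1+|S|\}$ has probability at least $\beta$. For $w\ge0$ and $u\in\R$, let
\[
G(w,u):=\frac1{\mu(P_j)}\int\one\{(x,L_j(x)+w)\in P_j,\ s_j(x)\ge u\}\,e^{-L_j(x)-w}\,dx .
\]
This function is log-concave, and $q:=G(\cdot,-\infty)$ is the density of $\gamma$. Choose $w_*$ such that
\[
\PP(\mathcal A,\gamma\le w_*)\ge\beta/4,\qquad\PP(\gamma>w_*)\ge\beta/4,\qquad\PP(\mathcal A\mid\gamma=w_*)\ge\beta/4 .
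\]
This is possible because the depths at which any one condition fails carry mass at most $\beta/4$ of $\mathcal A$. Necessarily $w_*\ge1$. By (F1), $q(w_*)\ge\beta q(0)/4$, so $G(w_*,-w_*)\ge(\beta/4)^2G(0,u)$ for all $u$. Log-concavity along the segment from $(0,u)$ to $(w_*,-w_*)$ now gives
\begin{equation}\label{eq:interp}
G(0,u)\le(4/\beta)\,G(w,u/2-w)\qquad(0\le w\le w_*/2,\ u\ge0).
\end{equation}

Let $\pi:=\PP(S\ge\gamma+1)$. Taking $u=4w+2$ in \eqref{eq:interp} and integrating shows that $\int_2^{2+2w_*}G(0,u)\,du\le16\pi/\beta$. For larger $u$, we average \eqref{eq:interp} over $w$ to obtain
\begin{align*}
\int_{2+2w_*}^\infty G(0,u)\,du&\le\frac{16}{\beta w_*}\E\{(S-1-w_*/2)_+;\gamma\le w_*/2\}\\
&\le\frac{16}{\beta w_*}\bigl[2w_*\pi+\E\{(S-2w_*)_+;\gamma\le w_*\}\bigr].
\end{align*}
A log-concave variable $S'$ with $\PP(|S'|\le v)>0$ satisfies
\[
\E(S'-v)_+\le2v\,\PP(S'>v)/\PP(|S'|\le v).
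\]
Indeed, either it is constant, or its hazard rate beyond $v$ is at least its average density on $[-v,v]$. Apply this to the law of $S$ given $\gamma\le w_*$, with $v=2w_*\ge w_*+1$. It bounds $\E\{(S-2w_*)_+;\gamma\le w_*\}$ by $16w_*\pi/\beta$. Hence
\[
\int_{\{V=L_j\}}(s_j-2)_+f=\mu(P_j)\int_2^\infty G(0,u)\,du\lesssim\beta^{-2}\mu(P_j)\pi\le\beta^{-2}\mu(P_j\cap\mathcal D).
\]
The same argument for $-s_j$ proves \eqref{eq:cell}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contract}]
Both sides are continuous under $L^1$ convergence of $f$. By approximating $-\log f$ from below and normalising, we may assume that $f=e^{-V}$ with $V=\max_jL_j$ as in Proposition~\ref{prop:flux}.

Let $m:=(\theta+\id)/2$. By log-concavity,
\begin{equation}\label{eq:mid}
f_m\ge\frac{\det\{(A+I)/2\}}{\sqrt{\det A}}\sqrt{f_\theta f}\ge\sqrt{f_\theta f}.
\end{equation}
It follows that $\|\sqrt{f_m}-(f_\theta f)^{1/4}\|_2^2\le1-\aff(f_\theta,f)$. As $(f_\theta f)^{1/4}$ lies between $\sqrt f$ and $\sqrt{f_\theta}$, we get $d(m)\le2d(\theta)$.

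Write $\xi:=\xi_\theta$ and $f_\pm:=f_{\id\pm\xi}$. Since $\id+\xi=\theta\circ m^{-1}$ and $\id-\xi=m^{-1}$, we have from \eqref{eq:group} and Cauchy--Schwarz that
\[
\dH(f_\pm,f)\le3d(\theta),\qquad\int f_+\wedge f_-\ge\tfrac12\aff(f_+,f_-)^2=\tfrac12\aff(f_\theta,f)^2 .
\]
The linear part $M$ of $\xi$ is symmetric with eigenvalues in $(-1,1)$, so $\det(I\pm M)\le e^{\pm\tr M}$. Put $s_j(x):=\langle\nabla L_j,\xi(x)\rangle-\tr M$. Then $f_\pm\le e^{-L_j\mp s_j}$ for every $j$, whence $f_+\wedge f_-\le e^{-W}\le f$. Consequently $\int\{(W-V)\wedge1\}^2f\lesssim d^2(\theta)$, and in particular $\int(f-e^{1-W})_+\lesssim d^2(\theta)$.

Split $|s|=s'+s''$, where $s':=|s|\wedge2$. The inequality $|s|\le W-V$ and Proposition~\ref{prop:flux} give
\begin{equation}\label{eq:score}
\int(s')^2f\lesssim d^2(\theta),\qquad\int s''f\lesssim\frac{d^2(\theta)}{\aff(f_\theta,f)^4}.
\end{equation}

For almost every $x$, the function $y(u):=f_{\exp(u\xi)}(x)^{1/2}$ satisfies $|y'|=y(s'+s'')/2$ almost everywhere, with $s',s''$ evaluated at $\exp(u\xi)x$. Let $\Delta:=|y(t)-y(0)|$. The path travels a distance at least $\Delta/2$ while $y\ge\Delta/2$, so $\Delta^2\le\Delta\int_0^tys'+2\int_0^ty^2s''$. Hence
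\[
\Delta^2\le t\int_0^ty^2(s')^2\,du+4\int_0^ty^2s''\,du .
\]
Integrating over $x$ and changing variables gives $d^2(\exp(t\xi))\le t^2\int(s')^2f+4t\int s''f$. The result follows from \eqref{eq:score}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Let $B(\theta_0,r):=\{\theta\in\Theta:\dH(f_\theta,f_{\theta_0})\le r\}$. We first show that
\begin{equation}\label{eq:doubling}
\vol B(\theta_0,r)\le\{Cr^2/(\epsilon^2\alpha^8)\}^D\vol B(\theta_0,\epsilon).
\end{equation}
Make the substitution
\begin{equation}\label{eq:conj}
y=A_0^{1/2}x+A_0^{-1/2}b_0,\qquad\tilde\theta y=A_0^{-1/2}\theta x,
\end{equation}
and replace $f$ by $f_{(A_0^{1/2},0)}$. The map $\theta\mapsto\tilde\theta$ is a linear bijection of $\Theta$ that preserves Hellinger distances. So we may assume that $\theta_0=\id$.

Integrating \eqref{eq:mid} shows that on $B(\id,r)$ the eigenvalues of $A$ lie in $[\alpha^2/4,4/\alpha^2]$. The vector $b$ is then bounded too, so the ball has finite volume. Its volume is positive by continuity.

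Take $t:=c\epsilon^2\alpha^4/r^2$. By Proposition~\ref{prop:contract}, the injection
\[
\theta\mapsto\exp(t\xi_\theta)=\Bigl(e^{tM},\ \int_0^te^{uM}du\,(A+I)^{-1}b\Bigr),\qquad M=(A+I)^{-1}(A-I),
\]
maps $B(\id,r)$ into $B(\id,\epsilon)$. Its derivative is block triangular. The eigenvalues of the matrix block are divided differences of $a\mapsto e^{t(a-1)/(a+1)}$ at eigenvalues of $A$, so they are at least $ct\alpha^4$. Those of the translation block are at least $ct\alpha^2$. This proves \eqref{eq:doubling}.

Now let $\theta_1,\theta_2,\ldots\in B(\theta_0,r)$ be $\epsilon$-separated. If $r\le1/4$, then the balls $B(\theta_k,\epsilon/3)$ are disjoint and lie in $B(\theta_0,2r)$, which lies in every $B(\theta_k,3r)$. By \eqref{eq:doubling}, there are at most $(Cr/\epsilon)^{2D}$ of them.

If $r>1/4$, let $\epsilon':=\epsilon\alpha/3$ and $B^*(\theta):=\{\theta'\in\Theta:\aff(f_{\theta'},f_\theta)\ge\alpha/2\}$. Affinity is $1$-Lipschitz in $\dH$. Hence the disjoint balls $B(\theta_k,\epsilon')$ lie in $B^*(\theta_0)$, and $B(\theta_0,\epsilon')\subseteq B^*(\theta_k)$. With $\Gamma:=\{C/(\epsilon^2\alpha^{10})\}^D$, two applications of \eqref{eq:doubling} give
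\[
\vol B^*(\theta_0)\le\Gamma\vol B(\theta_0,\epsilon')\le\Gamma\vol B^*(\theta_k)\le\Gamma^2\vol B(\theta_k,\epsilon').
\]
So there are at most $\Gamma^2$ points.
\end{proof}

\section{Proofs from Section~\ref{sec:pd}}

Let $\psi(x):=(x-1)/(x+1)$ and $T(q,q'):=\sum_{i=1}^n\psi\bigl(\sqrt{q'(X_i)/q(X_i)}\bigr)$, with $0/0:=1$ and $\psi(\infty):=1$. Note that $T(q,q')=-T(q',q)$. The next lemma is a risk bound for the rho-estimator of \cite{BB} in which very distant candidates are discounted.

\begin{lemma}\label{lem:select}
Let $\mathcal Q$ be a countable set of densities, and let $\hat q$ minimise $\sup_{q'\in\mathcal Q}T(\cdot,q')$ over $\mathcal Q$ to within $1$. There is a universal $c_1>0$ such that, for any density $f_0$,
\[
\E\,\dH^2(\hat q,f_0)\lesssim\inf_{q\in\mathcal Q}\dH^2(q,f_0)+\frac{\log(e+Z)}n,\qquad Z:=\sum_{q\in\mathcal Q}\aff(q,f_0)^{c_1n}.
\]
\end{lemma}

\begin{proof}
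Write $d_q:=\dH(q,f_0)$ and $\alpha_q:=\aff(q,f_0)$. Fix $\bar q\in\mathcal Q$. We may assume that $\epsilon^2:=d_{\bar q}^2+n^{-1}\log(e+Z)$ is small. For $z>0$, consider the inequality
\begin{equation}\label{eq:T}
T(\bar q,q)\le3nd_{\bar q}^2+z-nd_q^2/8 .
\end{equation}
Let $\alpha_0$ be a small universal constant, and take $c_1\le1/20$.

Suppose that $\alpha_q\le\alpha_0$. Then $\PP\{q(X_1)>f_0(X_1)/100\}\le10\alpha_q$. This event therefore occurs for more than $n/10$ observations with probability at most $2^n(10\alpha_q)^{n/10}\le e^{-n}\alpha_q^{n/20}$. By Markov's inequality, $\bar q(X_i)<f_0(X_i)/4$ for more than $n/10$ observations with probability at most $40\epsilon^2$. If neither happens, then $T(\bar q,q)\le0.8n\psi(1/5)+0.2n=-n/3$. So \eqref{eq:T} holds for all these $q$ and all $z$, outside an event of probability $e^{-n}Z+40\epsilon^2\lesssim\epsilon^2$.

Suppose that $\alpha_q>\alpha_0$. By \cite[Proposition~3]{BB}, each summand of $T(\bar q,q)$ has mean at most $2d_{\bar q}^2-3d_q^2/16$ and second moment at most $3(d_{\bar q}^2+d_q^2)$. By Bernstein's inequality, \eqref{eq:T} fails with probability at most $e^{-c(z+nd_q^2)}\le e^{-cz}\alpha_q^{c_1n}$, if $c_1$ is small enough. These probabilities sum to at most $Ze^{-cz}$.

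When \eqref{eq:T} holds for every $q$, the definition of $\hat q$ gives
\[
nd_{\hat q}^2/8-3nd_{\bar q}^2-z\le T(\hat q,\bar q)\le3nd_{\bar q}^2+z+1.
\]
Integrating over $z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
Put $\epsilon^2:=p^2/n$. Let $\mathcal Q_g$ be a maximal $\epsilon$-separated subset of $\{g_\theta:\theta\in\Theta\}$, and apply Lemma~\ref{lem:select} to $\bigcup_g\mathcal Q_g$. It suffices to show that each $\mathcal Q_g$ contributes at most $e^{Cp^2}$ to $Z$.

For $\epsilon\le r\le1/2$, Proposition~\ref{prop:entropy} and the triangle inequality show that at most $(Cr/\epsilon)^{Cp^2}$ members of $\mathcal Q_g$ are within distance $r$ of $f_0$. Those within distance $1/2$ therefore contribute at most $\sum_{k\ge0}(C2^k)^{Cp^2}e^{-c(4^k-1)p^2}\le e^{Cp^2}$.

Next let $\alpha\le7/8$. Suppose that $q_1,\dots,q_k\in\mathcal Q_g$ have affinity at least $\alpha$ with $f_0$, and pairwise affinities below $\alpha^2/2$. Then
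\[
k^2\alpha^2\le\Bigl\|\sum_i\sqrt{q_i}\Bigr\|_2^2\le k+k^2\alpha^2/2,
\]
so $k\le2/\alpha^2$. Take a maximal such family and apply Proposition~\ref{prop:entropy} around each $q_i$. This shows that at most $\{C/(\epsilon\alpha)\}^{Cp^2}$ members of $\mathcal Q_g$ have affinity at least $\alpha$ with $f_0$. The members beyond distance $1/2$ thus contribute at most
\[
(C/\epsilon)^{Cp^2}\sum_{k\ge1}(7/8)^{k(c_1n-Cp^2)}\le1,
\]
because $n/p^2=\epsilon^{-2}$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every member of $\F^K$ is a dilation of one whose radial density $h$ has unit variance. By (F2) and $h(r)\le p/r$, the mean of this $h$ is at most $Cp$. By (F4), these normalised densities have an $n^{-2/5}$-net $\mathcal G\subseteq\F^K$ with $|\mathcal G|\le Cpe^{Cn^{1/5}}$. Proposition~\ref{prop:oracle} gives the upper bound.

The optimality of $n^{-4/5}$ for known $K$ appears in the journal version of \cite{XS}; here is a short argument. Fix a non-zero smooth $\chi$ supported in $[0,1]$, with $|\chi|,|\chi'|,|\chi''|\le1$. For $\varepsilon\in\{0,1\}^k$, take the concave, decreasing generator
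\[
-\frac{r^2}2-k^{-2}\sum_{j=0}^{k-1}\varepsilon_j\chi\bigl(k(r-\sqrt p)-j\bigr)+\text{constant}.
\]
The corresponding radial densities are bounded above and below by universal constants on $[\sqrt p,\sqrt p+2]$. Their log-ratios are $O(k^{-2})$, and are constant on the right half of this interval. Hence their Kullback--Leibler divergences are $O(k^{-4})$, and their squared Hellinger distances are at least $ck^{-4}$ when the Hamming distance is at least $k/8$. The Varshamov--Gilbert and Fano lemmas, with $k=\lceil Cn^{1/5}\rceil$, give $\mathcal R_n(\F^K)\gtrsim n^{-4/5}$.

Finally, $\F_{\rm ell}$ contains all Gaussian densities, whose minimax total variation risk has order $1\wedge pn^{-1/2}$ \cite{DMR}. Since $\dH$ dominates total variation, $\mathcal R_n(\F_{\rm ell})\gtrsim1\wedge p^2/n$.
\end{proof}

\section{Proofs from Section~\ref{sec:aff}}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
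\emph{Upper bound.} Let $f$ be isotropic and log-concave, and let $O$ be orthogonal with $\|O-I\|_{\rm op}\le t^2\le1/4$. For $|x|\le1/(9t)$, we can write $(1-t)Ox=(1-t)x+tw$ with $|w|\le1/9$. Then (F2) gives $f_{(1-t)O}(x)\ge e^{-Cpt}f(x)$, and Markov's inequality yields $\|f_{(1-t)O}-f\|_1\lesssim pt$. The case $O=I$ gives $\|f_{(1-t)O}-f_O\|_1\lesssim pt$ by invariance. Thus $\dH^2(f_O,f)\lesssim pt$.

Put each member of the net $\mathcal G$ from the previous proof in isotropic position, and rotate it by an $n^{-4}$-net of the orthogonal group. This multiplies $|\mathcal G|$ by at most $n^{Cp^2}$. Polar decomposition and Proposition~\ref{prop:oracle} then give the risk bound $n^{-4/5}+p^2\log(en)/n$. Considering $p\ge n^{1/20}$ and $p<n^{1/20}$ separately, we have
\begin{equation}\label{eq:logs}
p^2\log(en)/n\lesssim n^{-4/5}+p^2\log(ep)/n .
\end{equation}

\emph{Lower bound.} By Theorem~\ref{thm:main}, we may assume that $p$ is large. Let $\tau^2:=c(1\wedge p^2n^{-1}\log p)$ and $\omega:=p^{1/4}$. Write $Z\sim N(0,I_p)$ as $Z=QU$ with $Q=|Z|$, and set
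\[
\tilde G(z):=p^{-1/2}\sum_{j=1}^p\{\cos(\omega z_j)-e^{-\omega^2/2}\},\qquad G(u):=\E\tilde G(Qu).
\]
By Hoeffding's lemma and Jensen's inequality, $G(U)$ is centred and $\E e^{tG(U)}\le e^{t^2/2}$.

Define $\|x\|_K:=|x|e^{\zeta(x/|x|)}$, where $\zeta:=\tau G/p$. We have $|\nabla G|\le\omega\sqrt p$ and $\|\nabla^2G\|_{\rm op}\le\omega^2\sqrt p$. Along any great circle, therefore, $\zeta''\ge-\tau(\omega^2+\omega)/\sqrt p\ge-1$, and so $e^\zeta+(e^\zeta)''\ge0$. Hence $\|\cdot\|_K$ is convex. It is also even, so $K$ is a balanced convex body.

Let $f\propto e^{-\|\cdot\|_K}$. Under $f$, the direction has density proportional to $e^{-\tau G}$, and $|X|$ is conditionally gamma with shape $p$ and rate $e^\zeta$. As $|\zeta|\le1$, the conditional divergence from rate $1$ is $p(\zeta+e^{-\zeta}-1)\lesssim\tau^2G^2$. By the sub-Gaussian bound, $f$ and all its rotations have Kullback--Leibler divergence $O(\tau^2)$ from the density proportional to $e^{-|x|}$.

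Call an entry of an orthogonal matrix \emph{large} if its modulus exceeds $1-p^{-1/4}$. Suppose that $O$ has at most $p/2$ large entries. As $p\to\infty$, we have $\E\tilde G(Z)^2\to1/2$, while
\[
\E\{\tilde G(Z)\tilde G(OZ)\}=\frac1p\sum_{j,k}e^{-\omega^2}\{\cosh(\omega^2O_{jk})-1\}\le\frac14+pe^{-p^{1/4}}.
\]
The density of $Q$ is $1$-strongly log-concave, so the Poincar\'e inequality in $Q$ gives
\[
\E\{\tilde G(Z)-G(U)\}^2\le\frac{\omega^2}p\,\E\Bigl\{Q^{-2}\Bigl(\sum_jZ_j\sin\omega Z_j\Bigr)^2\Bigr\}\lesssim p^{-1/2}.
\]
For the last step, use $\E(Z_1\sin\omega Z_1)=\omega e^{-\omega^2/2}$ on $\{Q^2\ge p/2\}$. On the complement, which has probability at most $e^{-cp}$, the integrand is at most $p$.

It follows that $\E\{G(U)-G(OU)\}^2\ge1/4$. By the sub-Gaussian bound, at least half of this comes from the event that both variables are bounded by a universal constant. Comparing the laws of the directions now gives $\dH^2(f_O,f)\gtrsim\tau^2$.

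Finally, let $O$ be Haar distributed. Given fewer than $p/2$ other columns, a column is uniform on the unit sphere of a subspace of dimension at least $p/2$. It therefore contains a large entry with conditional probability at most $p(2p^{-1/4})^{p/4-1/2}$. Each column has at most one large entry. A union bound over sets of $\lceil p/2\rceil$ columns shows that $O$ has more than $p/2$ large entries with probability at most $e^{-cp^2\log p}$. A greedy choice thus produces $e^{cp^2\log p}$ rotations of $f$ whose pairwise squared distances are at least $c\tau^2$. Fano's lemma gives $\mathcal R_n(\F^K_{\rm lin})\gtrsim\tau^2$, provided that the constant in $\tau$ is small.
\end{proof}

\section{Proofs from Section~\ref{sec:alg}}

\subsection{Reductions}

Take the true matrix $A_0$ to have determinant one. By \eqref{eq:conj}, with $K$ replaced by $A_0^{-1/2}K$, we may assume that $f_0=f:=e^{-V(\|\cdot\|)}$, where $\|\cdot\|:=\|\cdot\|_K$ and $V$ is convex and increasing. In the elliptical case we may also keep $K$ a ball. This is because, by polar decomposition, the family of functions $x\mapsto|Ax+b|$ in Step~2 is invariant under volume-preserving affine maps.

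Let $R:=\|X\|$ have density $h$, and put $\varsigma^2:=\E R^2$. The covariance matrix $\Sigma$ of $X$ is $\varsigma^2(p+2)/p$ times that of the uniform distribution on $K$. So (F6) gives
\begin{equation}\label{eq:norms}
\varsigma|\Sigma^{-1/2}x|/p\le\|x\|\le\varsigma|\Sigma^{-1/2}x|.
\end{equation}
Since $\E|\Sigma^{-1/2}X|^4\lesssim p^2$, Chebyshev's inequality in Frobenius norm shows that the sample covariance matrix lies between $\Sigma/2$ and $2\Sigma$, except with probability $O(p^2/n)$. We condition on such a first block. After Step~1, comparing volumes in \eqref{eq:norms} gives $p^{-1/2}\lesssim\varsigma\lesssim p^{1/2}$.

To analyse Step~2 we regularise $V$. Define $r_*$ by $\PP(R>r_*)=n^{-2}$. By (F1), the median of $R$ is at least $c\varsigma\ge n^{-1}$, and by Markov's inequality $r_*\le n^{3/2}$. The monotone hazard rate and $h(r)\le p/r$ then give
\[
\PP(R\le n^{-5})\le n^{-2},\qquad n^{-4}\le h(r_*)\le pn,\qquad V'(r_*)\le p/r_*+n^2h(r_*)\le n^4 .
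\]
Keeping $V(r_*)$ fixed, replace $V'(t)$ by $V'(t)\one\{t>n^{-5},V'(t)>n^{-5}\}$ for $t<r_*$, and by $n^5$ for $t\ge r_*$. Then renormalise. This changes $f$ by $O(n^{-2})$ in $L^1$. It therefore changes the law of block~2 by $O(1/n)$ in total variation, and each $d(\theta)$ by $O(1/n)$. By (F3), we still have $\varsigma\lesssim p^{1/2}$. In the next two subsections we may thus assume that
\begin{equation}\label{eq:reg}
V'\in\{0\}\cup[n^{-5},n^5],\quad V'=0\text{ on }[0,n^{-5}),\quad V'=n^5\text{ on }[r_*,\infty),\quad\PP(R>r_*)\ge n^{-10}.
\end{equation}
Derivatives are taken from the right. The variable $Y:=\log R$ has the log-concave density $g(y)=pe^{py-V(e^y)}\le p$.

When $\det A=1$, (F5) and \eqref{eq:group} give
\begin{equation}\label{eq:split}
d(A,0)\le d(A,b),\qquad d(I,b)\le2d(A,b),\qquad d(A,b)\le3d(A,b/2).
\end{equation}

\subsection{A good loss}

For $\rho\in\mathcal L$, write $\ell_\theta(x):=\rho(\|\theta x\|)-\rho(\|x\|)$. The next lemma verifies a quantitative form of the central condition of \cite{vE}.

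\begin{lemma}\label{lem:central}
Some $\rho\in\mathcal L$ satisfies $\rho'\le V'/2$ and $\E e^{-\ell_\theta(X)}\le1-c\,d^2(\theta)$ whenever $\det A=1$.
\end{lemma}

\begin{proof}
\emph{The knots.} Let $S(y):=\PP(Y>y)$. We maintain the condition $S(y_k+2w_k)\ge S(y_k)/2$, which holds for $k=0$. Keep $w_{k+1}=w_k$ if this preserves the condition, and otherwise halve the step, which always preserves it. Stop at the first $m$ with $y_m\ge\log r_*$.

Since $g\le p$ and $S(y_k)\ge n^{-10}$ for $k<m$, there are $O(\log n)$ halvings. After the first of them, log-concavity of $S$ gives $S(y_k+4w_k)<S(y_k)/2$, so any four consecutive equal steps halve $S$. Hence $m\le4N+O(\log n)\le5N$.

Put $I_k:=(e^{y_k},e^{y_k+w_k}]$. We claim that
\begin{equation}\label{eq:blocks}
\PP(R\in I_k)\le6\,\PP(R\in I_{k+1}).
\end{equation}
Indeed, let $q_0,q_1,\dots$ be the $Y$-masses of consecutive intervals of length $w_k/2$ starting at $y_k$. This sequence is log-concave, and $\sum_{i\ge4}q_i\ge q_1$. If $q_2<q_1/2$, then $\sum_{i\ge4}q_i\le q_2/2$, a contradiction. So $q_1\le2q_2$ and $q_0\le4q_2$, which proves \eqref{eq:blocks}.

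On $I_k$ for $k<m$, and on all of $(e^{y_m},\infty)$ for $k=m$, let $\rho'$ be the largest power of two not exceeding $V'(e^{y_k})/2$, or zero if $V'(e^{y_k})=0$. By \eqref{eq:reg}, $\rho\in\mathcal L$.

\emph{An integral formula.} Write $F:=e^{-V/2}$, $r:=\|x\|$ and $r':=\|\theta x\|$. The function $x\mapsto\int_{\|x\|}^\infty F^2\rho'$ is at most $f$, and $\theta$ preserves volume. Hence $\int(\int_r^{r'}F^2\rho')\,dx=0$. Subtracting this identity gives
\[
1-\E e^{-\ell_\theta}=\int\!\!\int_r^{r'}\bigl\{e^{(V-\rho)(t)-(V-\rho)(r)}-1\bigr\}F(t)^2\rho'(t)\,dt\,dx .
\]
Define $\Gamma_\theta(t):=\int\one\{t\text{ lies between }r\text{ and }r'\}F(t)|F(t)-F(r)|\,dx$. Then
\begin{equation}\label{eq:Gamma}
1-\E e^{-\ell_\theta}\ge\int_0^\infty\rho'\,\Gamma_\theta,\qquad d^2(\theta)=\int_0^\infty V'\,\Gamma_\theta .
\end{equation}
The inequality holds because $(V-\rho)'\ge V'/2$. The identity follows by differentiating $\{F(r)-F(t)\}^2$ in $t$.

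\emph{Comparison.} Substituting $x=tz$ shows that $\Gamma_\theta(t)=p^{-1}th(t)\gamma(t,b/t)$, where
\[
\gamma(t,b):=\int\one\{1\text{ lies between }\|z\|\text{ and }\|Az+b\|\}\,\bigl|1-e^{\{V(t)-V(t\|z\|)\}/2}\bigr|\,dz .
\]
This increases in $t$, because $y\mapsto V(e^y)$ is convex. For fixed $t$, put $E_b:=A^{-1}(K-b)$. By the layer-cake formula, $\gamma(t,b)$ is a mixture of $\vol(uK\setminus E_b)$ over $u\le1$ and of $\vol(E_b\setminus uK)$ over $u\ge1$, with weights that do not depend on $b$. By (F5), it increases along rays in $b$. Thus
\[
\gamma\bigl(t,b/(2t)\bigr)\le\gamma(t',b/t')\qquad(t\le t'\le2t).
\]
This applies to all $t\in I_k$ and $t'\in I_{k+1}$, and for these we also have $V'(t)\le4\rho'(t')$. With $\theta':=(A,b/2)$, it follows from \eqref{eq:blocks} that $\int_{I_k}V'\Gamma_{\theta'}\le24\int_{I_{k+1}}\rho'\Gamma_\theta$ for $k<m$. Beyond $e^{y_m}$ we have $V'\Gamma_{\theta'}\le4\rho'\Gamma_\theta$ pointwise, and below $e^{y_0}$ we have $V'=0$. Hence $d^2(\theta')\le28(1-\E e^{-\ell_\theta})$ by \eqref{eq:Gamma}, and \eqref{eq:split} completes the proof.
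\end{proof}

\subsection{Estimating the centre and scatter}

\begin{lemma}\label{lem:theta}
Let $\hat\theta:=\hat\theta_\rho$, with $\rho$ from Lemma~\ref{lem:central}. Then $\E d^2(\hat\theta)\lesssim p^2\log(en)/n$. If $K$ is a ball, then $\E d^2(\hat\theta)\lesssim(p^2+p\log n)/n$.
\end{lemma}

\begin{proof}
For $\det A\ge1$, put $\theta^\circ:=\theta/(\det A)^{1/p}$, so that $\ell_{\theta^\circ}\le\ell_\theta$. By convexity,
\begin{equation}\label{eq:path}
\sum_i\ell_\theta(X_i)\le1
\end{equation}
at every point of the continuous path $u\mapsto\{(1-u)\id+u\hat\theta\}^\circ$, $u\in[0,1]$.

\emph{General $K$.} Let $\delta^2:=C_1p^2\log(en)/n$; we may assume that $\delta\le c_0$. If $d(\hat\theta)>\delta$, then \eqref{eq:path} holds somewhere on $\{\theta:\det A=1,d(\theta)=\delta\}$. On this set, (F3) applied to one-dimensional marginals gives
\[
\|\Sigma^{-1/2}A\Sigma^{1/2}\|_{\rm op}+|\Sigma^{-1/2}b|\lesssim1.
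\]
Take an $n^{-8}$-net of the set in this norm, of size at most $n^{Cp^2}$. By \eqref{eq:norms} and $\rho'\le n^5$, passing to the net changes the sum in \eqref{eq:path} by at most $1$, except with probability $1/n$. Lemma~\ref{lem:central} and a union bound give $\PP\{d(\hat\theta)>\delta\}\le n^{-1}+n^{Cp^2}e^{2-cn\delta^2}\le2/n$ for large $C_1$. This proves the first claim, and also the second when $p=1$.

\emph{The ball: geometry.} Let $p\ge2$. The direction $U:=X/|X|$ is uniform and independent of $Y$. Put $k(a):=\int\sqrt{g(y)g(y+a)}\,dy$. For $\det A=1$,
\[
d^2(A,0)=\E H(\log|AU|),\qquad H(a):=(1-e^{-pa/2})^2+2e^{-pa/2}\{1-k(a)\}.
\]
The function $k$ is even and log-concave, $\sqrt{1-k}$ is subadditive, and $1-k(a)\le p|a|$. So $\omega(a):=p^2a^2+1-k(a)$ increases in $|a|$ and satisfies
\begin{gather*}
\omega(ta)\le4t^2\omega(a)\quad(t\ge1),\qquad\omega(ta)\le2t\,\omega(a)\quad(0\le t\le1,\ p|a|\le1/2),\\
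\omega(|a|\wedge p^{-1})\lesssim H(a)\lesssim e^{p|a|}\omega(a).
\end{gather*}
For symmetric $M$, we can write $pU^\top MU=\E(Z^\top MZ\mid U)$ with $Z$ standard Gaussian. This variable therefore has sub-exponential norm $O(\|M\|_{\rm F}+|\tr M|)$. Its variance is $2p(p+2)^{-1}\|M-p^{-1}(\tr M)I\|_{\rm F}^2$. Apply these facts to $M=A^2-I$, whose trace is $O(\|A-I\|_{\rm F}^2)$, and use the Paley--Zygmund inequality for the lower bound. We obtain
\begin{equation}\label{eq:modulus}
d^2(A,0)\asymp\omega(\|A-I\|_{\rm F}/p)\qquad(\det A=1,\ \|A-I\|_{\rm F}\le c).
\end{equation}

Fix $\eta,t\in(0,c]$ and put $\kappa:=\omega(\eta/p)\in[\eta^2,2\eta]$. Choose $\eta'$ so that $d^2(I,b)=\kappa$ when $\|b\|=\eta'$. Then $\eta'\le n$ by (F3) and \eqref{eq:norms}. Define
\begin{align*}
\mathcal S&:=\{(A,b)\in\Theta:\det A=1,\ \max(\|A-I\|_{\rm F}/\eta,\|b\|/\eta')=1\},\\
\mathcal B&:=\{((1+s)I+M,b)\in\Theta:\tr M=0,\ \|M\|_{\rm F}\le t\eta,\ t^2\eta^2\le ps\le2t^2\eta^2,\ \|b\|\le\eta'n^{-8}\},
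\end{align*}
and $\Omega:=(\mathcal S+\mathcal B)/2$. Matrices in $\mathcal B$, and hence in $\Omega$, have determinant at least one and trace at most $p+C\eta^2$. Treating the traceless, scalar and translation parts separately gives $\vol\Omega/\vol\mathcal B\le(C/t)^Dn^{8p}$.

For $\vartheta\in\Omega$, the point $\vartheta^\circ=(A,b)$ has $\eta/4\le\|A-I\|_{\rm F}\le\eta$ or $\|b\|\ge\eta'/4$. So $d^2(\vartheta^\circ)\gtrsim\kappa$ by \eqref{eq:group}, \eqref{eq:split} and \eqref{eq:modulus}. Put $\bar\ell:=(\ell\wedge2)/2$. Since $e^{-\bar\ell}\le(1+e^{-\ell})/2$, Lemma~\ref{lem:central} gives
\begin{equation}\label{eq:Zmean}
\E\int_\Omega e^{-\sum_i\bar\ell_\vartheta(X_i)}\,d\vartheta\le e^{-cn\kappa}\vol\Omega .
\end{equation}

\emph{The ball: perturbation.} We bound this integral from below by averaging over $\mathcal B$, in the manner of PAC-Bayesian arguments \cite{Ca}. Let $v_\pm:=((1+s)I\pm M,0)\in\mathcal B$, and put
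\[
\sigma:=s+|MU|^2/2,\qquad a:=\sigma+|U^\top MU|\le1/2 .
\]
Squaring shows that $\|v_\pm X\|-R\le z_\pm:=R(\sigma\pm U^\top MU)$. Let $G(z):=\rho(R+z)-\rho(R)$. Define the increasing functions
\[
P(y):=\rho(e^{y+a})-\rho(e^y)\le Q(y):=V(e^{y+a})-V(e^y).
\]
Then $G(Ra)\le P(Y)$ and $-2P(Y-a)\le G(-Ra)\le-P(Y-a)$. We claim that, for every $\theta$,
\begin{equation}\label{eq:Xi}
\frac12\sum_\pm\bigl(\ell_{(\theta+v_\pm)/2}\wedge2\bigr)\le\frac12\ell_\theta+\Xi,
\end{equation}
where the non-negative variable
\[
\Xi:=\sigma R\rho'(R)+\{P(Y)\wedge1-P(Y-a)\wedge1\}+\{2+P(Y-a)\}\one\{P(Y)>1\}
\]
does not depend on $\theta$.

If $P(Y)\le1$, the claim follows from two consequences of convexity: $\ell_{(\theta+v_\pm)/2}\le\{\ell_\theta+G(z_\pm)\}/2$, and $G(z)\le\rho'(R)z+G(Ra)+G(-Ra)$ for $|z|\le Ra$. If $P(Y)>1$, put $z:=\|\theta X\|-R$. When $z\ge-Ra$, we have $\ell_\theta\ge G(-Ra)$, which suffices. When $z<-Ra$, convexity gives
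\[
\ell_{(\theta+v_\pm)/2}\le G(z+Ra)/2\le\{\ell_\theta-G(-Ra)\}/2.
\]
This proves \eqref{eq:Xi}.

We have $\E\{RV'(R)\}=p$, $g(y+a)=g(y)e^{pa-Q(y)}$ and $H(a)=\int(1-e^{-Q/2})^2g$. Given $U$, the first term of $\Xi$ therefore has mean at most $p\sigma$. The second has mean
\[
\int(P\wedge1)(1-e^{pa-Q})g\le\int(Q\wedge1)^2g.
\]
The third has mean at most $\int_{\{Q>1\}}(3+Qe^{pa-Q})g$. So $\E(\Xi\mid U)\le p\sigma+Ce^{pa}H(a)$. Since $pa/(t\eta)$ has bounded sub-exponential norm,
\[
\E\,\Xi\lesssim t^2\eta^2+\omega(t\eta/p)\lesssim t\kappa.
\]

\emph{The ball: conclusion.} Let $\Xi_n$ be the average over $\mathcal B$ of $\sum_i\Xi(X_i)$, so that $\E\,\Xi_n\lesssim tn\kappa$. If $d^2(\hat\theta)>C\kappa$, then by \eqref{eq:group} and \eqref{eq:modulus} the path in \eqref{eq:path} meets $\mathcal S$, say at $\theta$. The translation part of a point of $\mathcal B$ affects the total loss by at most $1$. Using the symmetry $M\mapsto-M$, \eqref{eq:Xi} and Jensen's inequality on $(\theta+\mathcal B)/2$, the integral in \eqref{eq:Zmean} is then at least $2^{-D}e^{-1-\Xi_n}\vol\mathcal B$. Two applications of Markov's inequality give
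\[
\PP\{d^2(\hat\theta)>C\kappa\}\le Ct+(C/t)^Dn^{8p}e^{-cn\kappa/2}.
\]
Put $\Lambda:=p^2+p\log n$ and $t:=e^{-c'n\kappa/\Lambda}$, with $c'>0$ small. For $C\Lambda/n\le\kappa\le c$, the probability is at most $Ce^{-c'n\kappa/\Lambda}$. Integrating over $\kappa$ gives $\E d^2(\hat\theta)\lesssim\Lambda/n$.
\end{proof}

\subsection{Estimating the generator}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Return to the unregularised $f$, with radial density $h_0$ and distribution function $H_0$. Condition on the first two blocks, and put $\delta_1:=d(\hat\theta)$. Under $f_{\hat\theta}$, the variable $\|\hat\theta X\|$ has density $h_0$. So the radii $Z_i$ in Step~3 have a density $\tilde h$ with $\dH(\tilde h,h_0)\le\delta_1$.

Let $\delta^2:=C_1(\delta_1^2+n^{-4/5})$ and $\tau:=C_2\delta^2$, for large constants $C_1,C_2$. We show that, with probability at least $1-Ce^{-cn^{1/5}}$, some candidate has squared distance $O(\tau)$ from $f$. This is trivial unless $\tau$ is small.

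Since $\log R$ has density at most $p$, the grid contains $J=[u,v]$ with $H_0(u)$ and $1-H_0(v)$ both in $[\tau,2\tau]$. Let $h_J$ be $h_0$ conditioned on $J$. We claim that, for log-concave densities $h$ on $J$,
\begin{equation}\label{eq:ratio}
\dH(h,h_J)\le\delta\quad\text{implies}\quad h\le Ch_J\text{ on }J.
\end{equation}
Take $r\in J$ with $H_0(r)\ge1/2$; the other case is symmetric. Let $I\subseteq J$ be the interval that ends at $r$ and has $h_0$-mass $\{1-H_0(r)\}/2$. By (F1), $h_0/h_0(r)\in[1/2,3/2]$ on $I$, so each third of $I$ has mass at least $\tau/18$. For large $C_2$, the first third therefore contains a point where $h\ge h_J/2$, and the last third contains one where $h\le2h_J$. Extrapolating $\log h$ from these two points proves \eqref{eq:ratio}.

Let $\hat h$ be the fit on $J$, and suppose that $\dH(\hat h,h_J)>\delta$. Along the continuous path of densities proportional to $h_J^{1-t}\hat h^t$, we find a log-concave $h$ with
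\begin{equation}\label{eq:bad}
\dH(h,h_J)=\delta,\qquad\sum_{i:Z_i\in J}\log(h/h_J)(Z_i)\ge-1 .
\end{equation}
Split $\tilde h$ on $J$ into the \emph{regular} part $\tilde h\wedge4h_0$ and a remainder, which has mass at most $4\delta_1^2$. Label the observations accordingly. Except with probability $Ce^{-cn^{1/5}}$, at least $n/2$ are regular and at most $n(8\delta_1^2+n^{-4/5})$ come from the remainder. By \eqref{eq:ratio}, the latter contribute at most $Cn\delta^2/C_1$ to the sum in \eqref{eq:bad}.

The normalised regular density $h^*$ satisfies $h^*\lesssim h_J$ and $\dH(h^*,h_J)\lesssim\delta_1$. Hence $\int(h^*)^2/h_J\le1+C\delta_1^2$. Condition on the labels and transfer (F4) from $h_J$ to $h^*$ by Cauchy--Schwarz. The regular observations then contribute at most $-cn\delta^2$, except with probability $2e^{Cn\delta_1^2-cn\delta^2}$. For large $C_1$, this contradicts \eqref{eq:bad}. So $\dH(\hat h,h_J)\le\delta$ with the required probability.

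On this event, extending the generator as a constant on $[0,u]$ adds mass
\[
u\hat h(u)/p\lesssim uh_0(u)/p\le H_0(u)\le2\tau,
\]
by \eqref{eq:ratio}. The candidate thus has squared distance $O(\tau)$ from $f_{\hat\theta}$, and hence from $f$.

There are at most $n^C$ candidates, so Lemma~\ref{lem:select} gives
\[
\E\,\dH^2(\check f_n,f_0)\lesssim\E d^2(\hat\theta)+n^{-4/5}+p^2/n,
\]
where the last term accounts for block~1. The theorem follows from Lemma~\ref{lem:theta}, \eqref{eq:logs} and $p\log n\le p^2+\log^2n$.
\end{proof}

\end{document}
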